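\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}

\title{Parameter rigidity of actions of $AN$\\ on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=KAN$ be a connected semisimple Lie group without compact factors and let $\Gamma$ be any cocompact lattice in $G$. We classify, up to parameter equivalence, the $C^\infty$ locally free actions of $AN$ on $\Gamma\bs G$ which have the same orbits as right multiplication. They all come from Asaoka's deformations on three dimensional quotients of $\Gamma\bs G$. In particular the action is parameter rigid whenever $\Gamma$ is irreducible and $G$ is not locally isomorphic to $\SL(2,\R)$. This extends a theorem of Maruhashi to real rank $1$, to all simple factors and to reducible lattices.

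We also treat the action of $AN$ on $\Lambda\bs L$, where $L$ is any connected Lie group containing $G$ and $\Lambda$ is a cocompact lattice. If $G$ has no factor locally isomorphic to $\SL(2,\R)$, this action is parameter rigid exactly when $G$ is split or all leafwise constant $C^\infty$ functions are constant. The proofs use no vanishing theorem for cohomology.
\end{abstract}

\tableofcontents

\section*{}
The results are stated in Section \ref{intro} and the tools are collected in Section \ref{prelim}. Section \ref{reduction} derives the results from three propositions, which are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}.

\section{The action of $AN$ on $\Gamma\bs G$ and its deformations}\label{intro}
Consider a $C^\infty$ locally free action $M\stackrel{\rho_0}{\curvearrowleft}S$ of a connected simply connected solvable Lie group on a closed connected manifold, and let $\mca{F}$ be the foliation by its orbits. Write $\mca{A}(\mca{F},S)$ for the set of $C^\infty$ locally free actions of $S$ whose orbits are the leaves of $\mca{F}$. Two elements $\rho$, $\rho'$ of this set are {\em parameter equivalent} if some diffeomorphism $F$ of $M$ and some $\Phi\in\Aut(S)$ satisfy the following:
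\begin{itemize}
\item $F(\rho(x,s))=\rho'(F(x),\Phi(s))$ for all $x\in M$ and $s\in S$;
\item $F$ is joined to the identity by a continuous homotopy of $C^\infty$ maps, each of which sends every leaf into itself.
\end{itemize}
We denote the set of equivalence classes by $\mca{D}(M,S)$. The action $\rho_0$ is {\em parameter rigid} if this set is a point.

Katok and Spatzier \cite{KS} proved parameter rigidity for actions $\Gamma\bs G\curvearrowleft A$ of higher rank. Combining their work with large scale geometry, Maruhashi obtained the following.

\begin{thm}[Maruhashi {\cite[Theorem 2]{Ma2}}]\label{maru}
Suppose that $G=KAN$ is connected and semisimple, has finite center and real rank at least $2$, and has no simple factor which is compact or locally isomorphic to $\SO_0(n,1)$ or $\SU(n,1)$. Then $\Gamma\bs G\curvearrowleft AN$ is parameter rigid for every irreducible cocompact lattice $\Gamma$.
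\end{thm}

In dimension $3$ rigidity can fail. We quote Asaoka's classification in the form given in \cite[Theorem 3]{Ma2}. The case $H^1(M;\R)=0$ goes back to Ghys \cite{Gh}.

\begin{thm}[Asaoka \cite{As1}]\label{asaoka}
Let $M$ be the quotient of a connected Lie group with Lie algebra $\mf{sl}(2,\R)$ by a cocompact lattice. Then $\mca{D}(M,AN)$ is in bijection with an open neighborhood $\Delta(M)$ of $0$ in $H^1(M;\R)$.
\end{thm}

We show that these deformations are the only ones. Let $G$ be a connected semisimple Lie group without compact factors, with simple ideals $\mf{g}_1,\ldots,\mf{g}_\ell$. The group $S=AN$ is a product $S_1\times\cdots\times S_\ell$ accordingly. Let $\hat{G}_i$ be the closed connected normal subgroup with Lie algebra $\bigoplus_{j\neq i}\mf{g}_j$. For a cocompact lattice $\Gamma$, let $\Gamma_i$ be its image in $G/\hat{G}_i$, and put
\[
I=\{i\mid\mf{g}_i\simeq\mf{sl}(2,\R)\text{ and $\Gamma_i$ is discrete}\}.
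\]
For $i\in I$ we have a closed $3$-manifold $M_i=\Gamma_i\bs(G/\hat{G}_i)$ with an action of $S_i$, and a projection $\pi_i\colon\Gamma\bs G\to M_i$.

\begin{thm}\label{main}
For every connected semisimple Lie group $G$ without compact factors and every cocompact lattice $\Gamma$ in $G$, pulling back by the maps $\pi_i$ gives a bijection
\[
\prod_{i\in I}\mca{D}(M_i,S_i)\longrightarrow\mca{D}(\Gamma\bs G,AN).
\]
\end{thm}

An empty product is a point. By Theorem \ref{asaoka} the left hand side is $\prod_{i\in I}\Delta(M_i)$, so we obtain the following.

\begin{cor}\label{criterion}
The action $\Gamma\bs G\curvearrowleft AN$ is parameter rigid if and only if $H^1(M_i;\R)=0$ for all $i\in I$. In particular it is parameter rigid if $\Gamma$ is irreducible and $\mf{g}\not\simeq\mf{sl}(2,\R)$.
\end{cor}

The method also applies when the ambient group is larger than $G$. Let $L$ be a connected Lie group and $\Lambda$ a cocompact lattice in $L$. Let $\mf{g}=\mf{g}_1\oplus\cdots\oplus\mf{g}_\ell$ be a semisimple subalgebra of $\mf{l}$ without compact ideals. The simply connected group $S=AN$ attached to $\mf{g}$ acts locally freely on $M=\Lambda\bs L$ by right multiplication. Put $\hat{S}_i=\prod_{j\neq i}S_j$ and consider the condition
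\begin{itemize}
\item[$(\dagger_i)$] every $\hat{S}_i$-invariant continuous function on $M$ is $S_i$-invariant.
\end{itemize}
As usual $H^0(\mca{F})$ is the space of leafwise constant $C^\infty$ functions.

\begin{thm}\label{homog}
Assume $(\dagger_i)$ for each $i$ with $\mf{g}_i\simeq\mf{sl}(2,\R)$. (This is no restriction if there is no such $i$.) Then $\Lambda\bs L\curvearrowleft AN$ is parameter rigid if and only if $\mf{g}$ is split or $H^0(\mca{F})=\R$.
\end{thm}

The equality $H^0(\mca{F})=\R$ holds whenever the subgroup of $L$ generated by $\exp\mf{g}$ has a dense orbit; see Lemma \ref{mautner}. The group $L$ may have compact factors or a radical, and no spectral gap or Diophantine condition is required.

The ``only if'' part of Theorem \ref{homog} is an application of \cite[Theorem 30]{Ma2}. That theorem says that $H^0(\mca{F})=\R$ for every parameter rigid action of a group of exponential type whose Lie algebra has an outer derivation. In \cite[Remark 32]{Ma2} it is asked whether the assumptions on the group can be dropped. Taking $L=\SL(3,\R)\times\R$ in Theorem \ref{homog}, we see that the one on derivations cannot.

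\begin{cor}
Let $\Gamma$ be a cocompact lattice in $\SL(3,\R)$. The action of $AN$ on the first factor of $(\Gamma\bs\SL(3,\R))\times S^1$ is parameter rigid, although $H^0(\mca{F})\simeq C^\infty(S^1)$.
\end{cor}

An action $\rho\in\mca{A}(\mca{F},S)$ is described by a cocycle $a_\rho\colon M\times S\to S$, and each $a_\rho(x,\cdot)$ is a quasiisometry of the symmetric space. The idea of applying the theorems of Kleiner--Leeb \cite{KL} and Pansu \cite{Pa} to these maps is Maruhashi's \cite{Ma1,Ma2}. There it serves to restrict the coefficients for which cohomology has to vanish. Here we read off the conjugacy itself from the quasiisometries, in three steps.
\begin{enumerate}
\item We find a continuous conjugacy (Proposition \ref{A}). This needs only an invariant measure of full support. In real rank $1$ we magnify a boundary map at a point of differentiability and use recurrence, a device familiar from Mostow rigidity; compare Tukia \cite{Tu}.
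\item On a homogeneous space we show that the conjugacy is $C^\infty$ (Proposition \ref{B}). Contracted directions are handled by the series of Liv\v{s}ic theory, as in \cite{LMM,KS}. The directions centralizing $\mf{g}$ are handled by the action of $N$.
\item For $i\in I$ we make the $i$-th component of $a_\rho$ descend to $M_i$ (Proposition \ref{C}). The tool is the Beurling--Ahlfors extension \cite{BA} with a smooth kernel, as in \cite{FKP}.
\end{enumerate}

Beyond dimension $3$, the closest earlier results in real rank $1$ that we know are local, and concern the whole minimal parabolic subgroup. Asaoka \cite{As3} proved that its action on $\Gamma\bs\SO_0(n,1)$ is locally rigid for $n\geq3$ and torsion free $\Gamma$; see also \cite{As2} for $\SL(2,\mathbb{C})$. For irreducible lattices of higher rank, \cite[Remark 14]{Ma2} points out that the restriction on the noncompact factors in Theorem \ref{maru} comes only from the theorem of Katok and Spatzier. So that case of Corollary \ref{criterion} should also be accessible by the method of \cite{Ma2}, given spectral gap results such as \cite{KeS}. The case of real rank $1$ is different.

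\begin{rem}
Let $\Gamma$ be a torsion free cocompact lattice in $G=\SO_0(n,1)$, $n\geq3$, with a nonzero homomorphism $\chi\colon\Gamma\to\R$. Such lattices exist by Millson \cite{Mi}. Then $\Gamma\bs G\curvearrowleft AN$ is parameter rigid, but the hypothesis $H^1(\mca{F})=H^1(\mf{s})$ of the criterion \cite[Theorem 4]{Ma2} fails. Indeed, take $f\in C^\infty(G)$ with $f(\gamma g)=f(g)+\chi(\gamma)$. If the leafwise class of $df$ were in $H^1(\mf{s})$, then $f$ would grow along every $A$-orbit at one constant rate $c$, up to a bounded error. Hence $\chi(\gamma)$ would be $c$ times the translation length of $\gamma$. Comparing $\gamma$ with $\gamma^{-1}$ gives $\chi=0$.
\end{rem}

\begin{rem}
We do not settle the case of a general $L$ when $(\dagger_i)$ fails for a factor $\mf{sl}(2,\R)$. Examples are $\mf{g}=\mf{sl}(2,\R)$ in $L=\SL(2,\mathbb{C})$ or in $L=\SL(2,\R)\times\SU(2)$.
\end{rem}

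\section{Preliminaries}\label{prelim}
From now on we write $xs$ for $\rho_0(x,s)$. We identify the automorphisms of a simply connected Lie group with those of its Lie algebra.

\subsection{Cocycles}\label{cocycles}
A {\em cocycle} with values in a Lie group $T$ is a $C^\infty$ map $a\colon M\times S\to T$ such that $a(x,ss')=a(x,s)a(xs,s')$. Two cocycles $a$, $a'$ are {\em equivalent} if
\begin{equation}\label{equiv}
a'(x,s)=P(x)\,\Phi(a(x,s))\,P(xs)^{-1}
\end{equation}
for some $\Phi\in\Aut(T)$ and some $C^\infty$ map $P\colon M\to T$.

The following facts are standard; see \cite{As2} and \cite[Section 2]{Ma2}. For $\rho\in\mca{A}(\mca{F},S)$ there is a unique cocycle $a_\rho\colon M\times S\to S$ with $xs=\rho(x,a_\rho(x,s))$. Each $a_\rho(x,\cdot)$ is a diffeomorphism of $S$, since it intertwines two universal coverings of a leaf. In the left trivialization of $TS$, its derivative at $s$ is the derivative of $a_\rho(xs,\cdot)$ at $1$, which stays in a compact subset of $\GL(\mf{s})$. So the maps $a_\rho(x,\cdot)$ are uniformly biLipschitz for a left invariant metric.

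Conversely, let $a\colon M\times S\to S$ be a cocycle such that the derivative of $a(x,\cdot)$ at $1$ is invertible for all $x$. The inverses of these derivatives define a homomorphism from $\mf{s}$ to the vector fields tangent to $\mca{F}$. It integrates to an action $\rho\in\mca{A}(\mca{F},S)$ with $a_\rho=a$.

\begin{lem}\label{dictionary}
Actions $\rho,\rho'\in\mca{A}(\mca{F},S)$ are parameter equivalent if and only if $a_\rho$ and $a_{\rho'}$ are equivalent.
\end{lem}

\begin{proof}
Assume \eqref{equiv} for $a=a_\rho$ and $a'=a_{\rho'}$, and put $F(x)=\rho'(x,P(x))$. Then
\[
F(xs)=\rho'\bigl(x,a_{\rho'}(x,s)P(xs)\bigr)=\rho'\bigl(F(x),\Phi(a_\rho(x,s))\bigr),
\]
so $F(\rho(x,s))=\rho'(F(x),\Phi(s))$. A contraction of $S$ gives the homotopy to the identity. The map $F$ is a local diffeomorphism: along the leaves by equivariance, and transversally because it induces holonomy maps. A self covering homotopic to the identity is a diffeomorphism.

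Conversely, lifting the homotopy from the identity to $F$ through the coverings $\rho'(x,\cdot)$ gives a $C^\infty$ map $P$ with $F(x)=\rho'(x,P(x))$. Both $a_{\rho'}(x,s)P(xs)$ and $P(x)\Phi(a_\rho(x,s))$ are lifts of $s\mapsto F(xs)$, and they agree at $s=1$.
\end{proof}

\subsection{The group $AN$}
Let $\mf{g}=\mf{k}\oplus\mf{a}\oplus\mf{n}$ be an Iwasawa decomposition of a semisimple Lie algebra without compact ideals. Let $\Sigma_+$ be the set of positive restricted roots, $\mf{g}_\lambda$ the root spaces, $\mf{m}$ the centralizer of $\mf{a}$ in $\mf{k}$, and $\mf{s}=\mf{a}\oplus\mf{n}$. The root spaces, positive and negative, generate $\mf{g}$. We call $H\in\mf{a}$ {\em positive} if $\lambda(H)>0$ for all $\lambda\in\Sigma_+$. For such $H$, the map $n\mapsto\Ad(n)H$ is a diffeomorphism from $N$ onto $H+\mf{n}$.

A subscript $i$ indicates the corresponding object for $\mf{g}_i$, or the $i$-th component of an element. By an orbit map we identify $S_i$ with the symmetric space $X_i$ of $\mf{g}_i$, so that $S_i$ acts by left multiplication.

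Let $\mca{U}$ be the group of automorphisms of $\mf{s}$ which fix $\mf{a}$ pointwise and have determinant $\pm1$ on $\mf{g}_\lambda$ for every simple root $\lambda$.

\begin{lem}\label{aut}
The map $(P,\Phi)\mapsto\Ad(P)\Phi$ is a diffeomorphism from $S\times\mca{U}$ onto an open subgroup of $\Aut(\mf{s})$. If $\mf{g}$ is split, then $\mca{U}$ is finite. Otherwise $\mf{s}$ has an outer derivation.
\end{lem}

\begin{proof}
An automorphism of $\mf{s}$ preserves $\mf{n}=[\mf{s},\mf{s}]$ and permutes $\Sigma_+$, which spans $(\mf{s}/\mf{n})^*$. So the automorphisms acting trivially on $\mf{s}/\mf{n}$ form an open subgroup. Let $\Psi$ belong to it and fix a positive $H$. There is a unique $n\in N$ with $\Psi(H)=\Ad(n)H$. Then $\Ad(n)^{-1}\Psi$ preserves the centralizer $\mf{a}$ of $H$. It therefore fixes $\mf{a}$ pointwise and preserves each root space. The simple roots are a basis of $\mf{a}^*$, so there is a unique $v\in\mf{a}$ with $\Ad(ne^v)^{-1}\Psi\in\mca{U}$. Both $n$ and $v$ depend smoothly on $\Psi$.

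In the split case the simple root spaces are lines which generate $\mf{n}$, so $\mca{U}$ is finite. Otherwise take $Z\in\mf{m}\setminus\{0\}$. The derivation $\ad Z$ of $\mf{s}$ is semisimple with imaginary eigenvalues. It is not zero, since otherwise $Z$ would commute with $\mf{n}$ and with its image under the Cartan involution. Inner derivations of $\mf{s}$ have real eigenvalues, so $\ad Z$ is outer.
\end{proof}

Let $\mca{B}_i$ be the flag manifold of minimal parabolic subalgebras of $\mf{g}_i$, with base point $\mf{q}_i=\mf{m}_i\oplus\mf{s}_i$.

\begin{lem}\label{flag}
Suppose that $M\curvearrowleft S$ preserves a Borel probability measure $m$ of full support. If $\xi\colon M\to\mca{B}_i$ is continuous and $\xi(xs)=s_i^{-1}\xi(x)$, then $\xi(x)=\mf{q}_i$ for all $x$.
\end{lem}

\begin{proof}
The measure $\xi_*m$ is $S_i$-invariant. Let $H$ be positive. By the Bruhat decomposition, every orbit of $e^{tH}$ in $\mca{B}_i$ converges, as $t\to-\infty$, to a point of the finite Weyl group orbit of $\mf{q}_i$. So $\xi_*m$ has finite support. The connected group $N_i$ fixes each point of this support, and its only fixed point is $\mf{q}_i$. Hence $\xi=\mf{q}_i$ almost everywhere, and so everywhere.
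\end{proof}

Now let $M=\Lambda\bs L$ and $\mf{g}\subset\mf{l}$. For $H\in\mf{a}$, the operator $\ad H$ on $\mf{l}$ is diagonalizable over $\R$. With $h=e^H$ we have
\begin{equation}\label{commute}
xe^{Y}h^{-k}=xh^{-k}\exp\bigl(e^{k\ad H}Y\bigr)\qquad(Y\in\mf{l}).
\end{equation}
This gives a simple form of the Mautner phenomenon.

\begin{lem}\label{mautner}
An $S_j$-invariant continuous function $u$ on $\Lambda\bs L$ is invariant under $\exp\mf{g}_j$.
\end{lem}

\begin{proof}
Let $Y$ lie in a root space $\mf{g}_\lambda\subset\mf{g}_j$ and choose $H\in\mf{a}_j$ with $\lambda(H)<0$. By \eqref{commute} and uniform continuity, $u(xe^Y)-u(x)=u(xe^Yh^{-k})-u(xh^{-k})$ tends to $0$ as $k\to\infty$. Such elements $Y$ generate $\mf{g}_j$.
\end{proof}

\subsection{Results from large scale geometry}\label{coarse}
\begin{thm}[Kleiner--Leeb {\cite[Theorems 1.1.2 and 1.1.3]{KL}}]\label{kl}
In the following statements, $D$ and the quasiisometry constants of the $f_i$ depend only on the spaces and on the quasiisometry constants of $f$.
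\begin{enumerate}
\item A quasiisometry $f$ of $X_1\times\cdots\times X_\ell$ is within distance $D$ of a product of quasiisometries $f_i\colon X_i\to X_{\sigma(i)}$, for some permutation $\sigma$.
\item If $X_i$ has rank at least $2$, a quasiisometry $f$ of $X_i$ is within distance $D$ of an isometry.
\end{enumerate}
\end{thm}

The second statement is given in \cite{KL} with a homothety; a homothety of $X_i$ onto itself is an isometry, because it preserves the minimum of the curvature. We also use that quasiisometric irreducible symmetric spaces of noncompact type are homothetic \cite{Mo,KL}. The isometry group of $X_i$ is $\Aut(\mf{g}_i)$, and only the identity has bounded displacement.

Suppose that $X_i$ has rank $1$. Fix a positive $H\in\mf{a}_i$ and let $\delta_t(n)=e^{tH}ne^{-tH}$ for $n\in N_i$. The boundary of $X_i$ is $\mca{B}_i=N_i\cup\{\infty\}$, where $\infty=\mf{q}_i$. An element $ne^{tH}$ of $S_i$ acts on $N_i$ by $n'\mapsto n\delta_t(n')$.

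By the Morse lemma, a quasiisometry $f$ of $X_i$ induces a homeomorphism $\partial f$ of the boundary. This is compatible with composition and does not change when $f$ is moved by a bounded amount. If $f_k\to f$ locally uniformly, with uniform quasiisometry constants, then $\partial f_k\to\partial f$ uniformly.

A homeomorphism $\phi$ of $N_i$ is {\em differentiable at $n$} if the maps
\[
n'\longmapsto\delta_t^{-1}\bigl(\phi(n)^{-1}\phi(n\delta_t(n'))\bigr)
\]
converge locally uniformly, as $t\to-\infty$, to an {\em automorphism} of $N_i$ commuting with all $\delta_t$.

\begin{thm}[Mostow \cite{Mo}, Pansu \cite{Pa}]\label{pansu}
Let $X_i$ have rank $1$ and dimension at least $3$, and let $f$ be a quasiisometry of $X_i$ with $\partial f(\infty)=\infty$. Then $\partial f$ is quasiconformal on $N_i$, and is differentiable at almost every point for the Haar measure.
\end{thm}

\section{Reduction of Theorems \ref{main} and \ref{homog} to three propositions}\label{reduction}
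We call a cocycle $a\colon M\times S\to S_i$ {\em admissible} if:
\begin{itemize}
\item the maps $a(x,\cdot)|_{S_i}$ are quasiisometries of $X_i$, with constants independent of $x$;
\item $d(a(x,s),a(x,s_i))$ is bounded on $M\times S$.
\end{itemize}
Composing with an automorphism of $S_i$ preserves admissibility.

\begin{lem}\label{split}
For every $\rho\in\mca{A}(\mca{F},S)$ there is $\Phi\in\Aut(S)$ such that all components of $\Phi\circ a_\rho$ are admissible.
\end{lem}

\begin{proof}
Apply Theorem \ref{kl} to each $a_\rho(x,\cdot)$. We obtain permutations $\sigma_x$ and a constant $D$ independent of $x$. Fix $s\in S_i$ sufficiently far from $1$. As $a_\rho(x,1)=1$, the $j$-th component of $a_\rho(x,s)$ is at distance more than $2D$ from $1$ exactly when $j=\sigma_x(i)$. So the sets $\{x\mid\sigma_x(i)=j\}$ are open, and $\sigma_x$ is a constant $\sigma$. Since $X_i$ and $X_{\sigma(i)}$ are quasiisometric, $S_{\sigma(i)}\simeq S_i$. Take for $\Phi$ a product of such isomorphisms.
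\end{proof}

\begin{prop}\label{A}
Let $M\curvearrowleft S$ be any $C^\infty$ locally free action on a closed connected manifold which preserves a Borel probability measure of full support. Let $a\colon M\times S\to S_i$ be an admissible cocycle. If $\mf{g}_i\simeq\mf{sl}(2,\R)$, assume $(\dagger_i)$. Then, after composing $a$ with an automorphism of $S_i$, we have
\begin{equation}\label{form}
a(x,s)=P(x)\,\Phi_x(s_i)\,P(xs)^{-1},\qquad\Phi_{xs}=\Phi_x
\end{equation}
for some continuous maps $P\colon M\to S_i$ and $\Phi\colon M\to\mca{U}_i$.
\end{prop}

\begin{prop}\label{B}
Let $M=\Lambda\bs L$ and $\mf{g}\subset\mf{l}$. If a cocycle $a\colon M\times S\to S_i$ satisfies \eqref{form} with continuous $P\colon M\to S_i$ and $\Phi\colon M\to\mca{U}_i$, then $P$ and $\Phi$ are $C^\infty$.
\end{prop}

For $M=\Gamma\bs G$ and $i\in I$, let $\mca{F}_i$ be the orbit foliation of $M_i\curvearrowleft S_i$. The map $\pi_i$ is a submersion whose fibers are the $\hat{G}_i$-orbits, and $\pi_i(xs)=\pi_i(x)s_i$. A cocycle $b$ over $M_i\curvearrowleft S_i$ pulls back to the cocycle $\pi_i^*b(x,s)=b(\pi_i(x),s_i)$.

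\begin{prop}\label{C}
Let $M=\Gamma\bs G$ and $i\in I$. Every admissible cocycle $M\times S\to S_i$ is equivalent to $\pi_i^*a_{\rho_i}$ for some $\rho_i\in\mca{A}(\mca{F}_i,S_i)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{homog}]
Suppose that $\mf{g}$ is split or $H^0(\mca{F})=\R$, and let $\rho\in\mca{A}(\mca{F},S)$. The invariant probability measure of $\Lambda\bs L$ has full support. By Lemma \ref{split} and Propositions \ref{A} and \ref{B}, after composing $a_\rho$ with an automorphism, each component has the form \eqref{form} with $C^\infty$ maps $P$ and $\Phi$. The map $\Phi$ is constant, either because $\mca{U}_i$ is finite or because $H^0(\mca{F})=\R$. So $a_\rho$ is equivalent to $a_{\rho_0}(x,s)=s$, and Lemma \ref{dictionary} applies.

Suppose conversely that the action is parameter rigid and $\mf{g}$ is not split. The group $S$ is of exponential type and $\mf{s}$ has an outer derivation by Lemma \ref{aut}. Hence $H^0(\mca{F})=\R$ by \cite[Theorem 30]{Ma2}.
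\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\rho_i\in\mca{A}(\mca{F}_i,S_i)$ for $i\in I$, define a cocycle $a\colon M\times S\to S$ by
\begin{equation}\label{model}
a_i=\pi_i^*a_{\rho_i}\quad(i\in I),\qquad a_i(x,s)=s_i\quad(i\notin I).
\end{equation}
The derivative of $a(x,\cdot)$ at $1$ is invertible, so $a=a_\rho$ for some $\rho\in\mca{A}(\mca{F},S)$. Equivalences pull back. Thus by Lemma \ref{dictionary} the class of $\rho$ depends only on the classes of the $\rho_i$. This defines the map in the theorem.

We prove surjectivity. Lemma \ref{mautner} gives $H^0(\mca{F})=\R$. Suppose that $i\notin I$ and $\mf{g}_i\simeq\mf{sl}(2,\R)$. The Lie algebra of the closure of $\Gamma_i$ is nonzero and is normalized by $\Gamma_i$. It is an ideal by the Borel density theorem, so $\Gamma_i$ is dense. By Lemma \ref{mautner}, every $\hat{S}_i$-invariant continuous function is constant, and $(\dagger_i)$ holds.

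Now take $\rho\in\mca{A}(\mca{F},S)$ and apply Lemma \ref{split}. For $i\notin I$, the $i$-th component is equivalent to $(x,s)\mapsto s_i$ by Propositions \ref{A} and \ref{B}, as in the preceding proof. For $i\in I$ we use Proposition \ref{C}. Hence $a_\rho$ is equivalent to a cocycle of the form \eqref{model}.

We prove injectivity. Let $a$ and $a'$ be of the form \eqref{model}, for $(\rho_i)$ and $(\rho_i')$, and assume \eqref{equiv}. As $s$ runs over $S_j$, the element $a(x,s)$ runs over all of $S_j$, while $a'(x,s)$ stays in $S_j$. Since $P$ is bounded, the projection of $\Phi(S_j)$ to $S_k$ is a bounded subgroup for $k\neq j$, and is therefore trivial. So $\Phi$ is a product of automorphisms $\Phi_j$ of $S_j$. For $i\in I$ and $s\in\hat{S}_i$, the $i$-th component of \eqref{equiv} reads $P_i(xs)=P_i(x)$. By Lemma \ref{mautner}, $P_i$ descends to a $C^\infty$ map on $M_i$. Together with $\Phi_i$, this map is an equivalence between $a_{\rho_i}$ and $a_{\rho_i'}$.
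\end{proof}

\section{Proof of Proposition \ref{A}}\label{secA}
Let $m$ be the invariant measure. It is enough to find a continuous map $\Psi\colon M\to\Aut(S_i)$ with
\begin{equation}\label{Psi}
\Psi_{xs}=\Ad(a(x,s))^{-1}\,\Psi_x\,\Ad(s_i).
\end{equation}
Indeed, fix $x_0\in M$ and replace $a$ and $\Psi_x$ by $\Psi_{x_0}^{-1}\circ a$ and $\Psi_{x_0}^{-1}\Psi_x$. This preserves \eqref{Psi}, and now $\Psi$ takes values in the identity component of $\Aut(S_i)$. Write $\Psi_x=\Ad(P(x))\Phi_x$ by Lemma \ref{aut}. Then \eqref{Psi} becomes
\[
\Ad(P(xs))\,\Phi_{xs}=\Ad\bigl(a(x,s)^{-1}P(x)\Phi_x(s_i)\bigr)\,\Phi_x,
\]
and uniqueness of the decomposition gives \eqref{form}.

Put $f_x=a(x,\cdot)|_{S_i}$. We have $a(xs,s')=a(x,s)^{-1}a(x,ss')$. Hence, by admissibility,
\begin{equation}\label{near}
f_{xs}\text{ is at bounded distance from }a(x,s)^{-1}\circ f_x\circ s_i.
\end{equation}

\subsection{The case where $\mf{g}_i$ has real rank at least $2$}
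By Theorem \ref{kl} there is a unique isometry $J_x\in\Aut(\mf{g}_i)$ within distance $D$ of $f_x$, where $D$ is independent of $x$. The graph of $x\mapsto J_x$ is the set of pairs $(x,J)$ such that $d(f_x(s),J(s))\leq D$ for all $s\in S_i$. This set is compact, so $J_x$ is continuous in $x$. By \eqref{near},
\[
J_{xs}=a(x,s)^{-1}J_x\,s_i.
\]
Lemma \ref{flag}, applied to $\xi(x)=J_x^{-1}\mf{q}_i$, shows that $J_x$ preserves $\mf{q}_i$. The subalgebra $\mf{s}_i$ consists of those $Y\in\mf{q}_i$ for which $\ad Y$ has only real eigenvalues on $\mf{g}_i$. So $J_x$ preserves $\mf{s}_i$, and $\Psi_x=J_x|_{\mf{s}_i}$ satisfies \eqref{Psi}.

\subsection{The case where $\mf{g}_i$ has real rank $1$}\label{rankone}
Let $\phi_x=\partial f_x$. By Section \ref{coarse} it depends continuously on $x$, and by \eqref{near}
\begin{equation}\label{phi}
\phi_{xs}=a(x,s)^{-1}\circ\phi_x\circ s_i.
\end{equation}
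Lemma \ref{flag}, applied to $\xi(x)=\phi_x^{-1}(\infty)$, shows that $\phi_x$ fixes $\infty$. We regard $\phi_x$ as a homeomorphism of $N_i$.

Call a map of $N_i$ {\em affine} if it has the form $n'\mapsto nT(n')$, where $n\in N_i$ and $T$ is an automorphism commuting with all $\delta_t$. Affine maps normalize $S_i$. If every $\phi_x$ is affine, then conjugation by $\phi_x$ defines a continuous map $\Psi$ which satisfies \eqref{Psi}. It remains to prove that the $\phi_x$ are affine.

\begin{lem}
If $\mf{g}_i\not\simeq\mf{sl}(2,\R)$, then $\phi_x$ is affine for every $x$.
\end{lem}

\begin{proof}
Let $M'$ be the Borel set of points $x$ such that $\phi_x$ is differentiable at $1$. By \eqref{phi}, for $n\in N_i$ we have $xn\in M'$ if and only if $\phi_x$ is differentiable at $n$. By Theorem \ref{pansu} this holds, for every $x$, for almost every $n$. Since $m$ is $N_i$-invariant, Fubini's theorem gives $m(M')=1$.

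By Poincar\'e recurrence, almost every $x\in M'$ admits a sequence $t_k\to-\infty$ with $x_k=xe^{t_kH}\to x$. Fix such a point. The maps
\[
T_k=\delta_{t_k}^{-1}\circ\phi_x(1)^{-1}\circ\phi_x\circ\delta_{t_k}
\]
converge to an automorphism $T$ commuting with the $\delta_t$. By \eqref{phi}, $\phi_{x_k}$ is the composition of $T_k$ with an element of $S_i$. Since $T_k(1)=1$, this means that
\[
\phi_{x_k}(n)=\phi_{x_k}(1)\,\delta_{r_k}(T_k(n))\qquad(n\in N_i)
\]
for some $r_k\in\R$. For $n\neq1$ we have
\[
T_k(n)\to T(n)\neq1,\qquad\delta_{r_k}(T_k(n))\to\phi_x(1)^{-1}\phi_x(n)\neq1.
\]
So $(r_k)$ is bounded. If $r$ is a limit point, then $\phi_x(n)=\phi_x(1)\delta_r(T(n))$ for all $n$.

Thus $\phi_x$ is affine for almost every $x$. The conditions that $\phi_x(1)^{-1}\phi_x$ be a homomorphism and commute with the $\delta_t$ are closed in $x$, and $m$ has full support.
\end{proof}

\subsection{The case where $\mf{g}_i\simeq\mf{sl}(2,\R)$}\label{line}
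Now $N_i=\R$, and $S_i$ is the group of maps $\tau\mapsto t+y\tau$ with $y>0$. As $M$ is connected, the $\phi_x$ are all increasing or all decreasing. In the second case we compose $a$ with conjugation by $\tau\mapsto-\tau$. So we may assume that they are increasing.

Fix an even function $\psi\in C_c^\infty(\R)$ with $\psi\geq0$ and $\int\psi=1$. For an increasing homeomorphism $\phi$ of $\R$, put
\[
U(\phi)=\int\phi(\tau)\psi(\tau)\,d\tau,\qquad V(\phi)=\int\phi(\tau)\,\tau\psi(\tau)\,d\tau>0,
\]
and let $E(\phi)\in S_i$ be the map $\tau\mapsto U(\phi)+V(\phi)\tau$. Then $E(s\circ\phi)=sE(\phi)$ for $s\in S_i$. Define the continuous maps
\[
Q(x)=E(\phi_x),\qquad\tilde\phi_x=Q(x)^{-1}\circ\phi_x,\qquad b(x,s)=Q(x)^{-1}a(x,s)Q(xs).
\]
We have $E(\tilde\phi_x)=1$. Equation \eqref{phi} gives the first of the identities
\begin{equation}\label{normalized}
\tilde\phi_{xs}=b(x,s)^{-1}\circ\tilde\phi_x\circ s_i,\qquad b(x,s)=E(\tilde\phi_x\circ s_i),
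\end{equation}
and applying $E$ to it gives the second. In particular $b(x,s)=1$ and $\tilde\phi_{xs}=\tilde\phi_x$ for $s\in\hat{S}_i$. So far we have not used $(\dagger_i)$.

Assume $(\dagger_i)$. Then $\tilde\phi_{xs}=\tilde\phi_x$ for $s\in S_i$ as well, so $\tilde\phi_x\circ s\circ\tilde\phi_x^{-1}=b(x,s)\in S_i$. The nontrivial translations are the elements of $S_i$ without fixed points. Hence $\tilde\phi_x$ conjugates translations to translations, that is, $\tilde\phi_x(\tau+t)-\tilde\phi_x(\tau)$ is independent of $\tau$. Being continuous, $\tilde\phi_x$ is affine, and so is $\phi_x$. This completes the proof of Proposition \ref{A}.

\section{Proof of Proposition \ref{B}}\label{secB}
We regard the elements of $\mf{l}$ as vector fields on $M=\Lambda\bs L$. A continuous map $u$ from $M$ to a vector space is {\em smooth along} a subspace $\mf{v}\subset\mf{l}$ if all derivatives $Y_1\cdots Y_ru$ with $Y_1,\ldots,Y_r\in\mf{v}$ exist and are continuous on $M$. Smoothness along a vector means smoothness along the line it spans. These properties are preserved when $u$ is followed by a $C^\infty$ map.

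For $H\in\mf{a}$, let $\mf{l}_{\leq0}(H)$ be the sum of the eigenspaces of $\ad H$ with nonpositive eigenvalues. It is a subalgebra.

\begin{lem}\label{contraction}
Let $H\in\mf{a}$, $h=e^H$, and let $W$ be a finite dimensional normed space. Let $\beta\colon M\to W$ and $B\colon M\to\End(W)$ be $C^\infty$ maps with $\|B(x)\|\leq1/2$. If $w\colon M\to W$ is continuous and
\[
w(x)=\beta(x)+B(x)w(xh^{-1}),
\]
then $w$ is smooth along $\mf{l}_{\leq0}(H)$.
\end{lem}

\begin{proof}
Iteration gives
\[
w(x)=\sum_{k\geq0}B(x)B(xh^{-1})\cdots B(xh^{-k+1})\,\beta(xh^{-k}).
\]
By \eqref{commute}, the derivatives of any fixed order along $\mf{l}_{\leq0}(H)$ of $B(xh^{-k})$ and $\beta(xh^{-k})$ are bounded independently of $k\geq0$. By the Leibniz rule, a derivative of order $r$ of the $k$-th term is $O((k+1)^r2^{-k})$.
\end{proof}

Assume \eqref{form}. Write $P(x)=n(x)e^{v(x)}$ with $n(x)\in N_i$ and $v(x)\in\mf{a}_i$. Put $\Psi_x=\Ad(P(x))\Phi_x\in\End(\mf{s}_i)$, so that \eqref{Psi} holds. By Lemma \ref{aut} it suffices to show that $\Psi$ is $C^\infty$.

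Choose a positive $H\in\mf{a}$ and let $h=e^H$. By \eqref{Psi},
\[
\Ad(a(x,h^{-1}))=\Psi_x\Ad(h_i^{-1})\Psi_{xh^{-1}}^{-1}.
\]
Both $\Psi$ and $\Psi^{-1}$ are bounded. After replacing $H$ by a large multiple, this operator has norm at most $1/2$ on $\mf{n}_i$ for every $x$. The map
\[
w(x)=\Psi_x(H_i)=\Ad(n(x))H_i\in H_i+\mf{n}_i
\]
satisfies $w(x)=\Ad(a(x,h^{-1}))w(xh^{-1})$. Lemma \ref{contraction} applies to $w-H_i$. Hence $w$ and $\log n$ are smooth along $\mf{l}_{\leq0}(H)$.

\begin{lem}\label{directions}
The map $\Psi$ is smooth along the following vectors $Y\in\mf{l}$:
\begin{enumerate}
\item those which centralize $\mf{g}$;
\item the eigenvectors of $\ad H$ with negative eigenvalue;
\item the vectors $\Ad(s)Y'$, where $s\in S$ and $\Psi$ is smooth along $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $Y\in\mf{l}_{\leq0}(H)$. So $\Psi_x|_{\mf{a}_i}=\Ad(n(x))|_{\mf{a}_i}$ is smooth along $Y$. For fixed $n'\in N_i$, equation \eqref{Psi} gives
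\[
\Psi_x(\Ad(n')H_i)=\Ad(a(x,n'))\,w(xn').
\]
The flow of $Y$ commutes with the action of $n'$, so the right hand side is smooth along $Y$. The vectors $\Ad(n')H_i$ fill $H_i+\mf{n}_i$, and together with $\mf{a}_i$ they span $\mf{s}_i$.

2. Let $[H,Y]=\mu Y$ with $\mu<0$. We already know that $\log n$ is smooth along $Y$. The map $\Phi$ is $h$-invariant, so it is constant along $Y$ by the argument of Lemma \ref{mautner}. Projecting \eqref{form} to $S_i/N_i\simeq\mf{a}_i$ shows that $c(x)=v(x)-v(xh^{-1})$ is $C^\infty$. By \eqref{commute} and the uniform continuity of $v$,
\[
v(xe^{\tau Y})-v(x)=\sum_{k\geq0}\Bigl(c\bigl(xh^{-k}\exp(\tau e^{k\mu}Y)\bigr)-c(xh^{-k})\Bigr).
\]
The series can be differentiated term by term in $\tau$. For $r\geq1$ we get the continuous function $Y^rv(x)=\sum_{k\geq0}e^{rk\mu}(Y^rc)(xh^{-k})$.

3. Put $z=xse^{\tau Y'}$. Then $x\exp(\tau\Ad(s)Y')=zs^{-1}$, and
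\[
\Psi_{zs^{-1}}=\Ad(a(z,s^{-1}))^{-1}\,\Psi_z\,\Ad(s_i^{-1}).
\]
The right hand side has derivatives of all orders in $\tau$, which are continuous in $(x,\tau)$.
\end{proof}

We claim that the vectors along which $\Psi$ is smooth span $\mf{l}$. Decompose $\mf{l}$ into irreducible $\mf{g}$-modules. The trivial ones are covered by the first part of Lemma \ref{directions}. Let $W$ be a nontrivial one. The ideal generated by $H$ is all of $\mf{g}$, so $\ad H$ is nonzero on $W$. Its trace on $W$ is zero, so its smallest eigenvalue is negative. The corresponding eigenspace $W^-$ is preserved by $\mf{m}\oplus\mf{a}$ and annihilated by the negative root spaces. By the Poincar\'e--Birkhoff--Witt theorem $W=U(\mf{n})W^-$, which is the span of $\Ad(N)W^-$. The second and third parts of Lemma \ref{directions} now prove the claim.

Thus there is a basis $Y_1,\ldots,Y_d$ of $\mf{l}$ such that $\Psi$ is smooth along each $Y_j$. For every $k$, the operator $\sum_jY_j^{2k}$ is elliptic of order $2k$ and sends $\Psi$ to a continuous map. By elliptic regularity $\Psi$ lies in every Sobolev space, so it is $C^\infty$. This proves Proposition \ref{B}.

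\section{Proof of Proposition \ref{C}}\label{secC}
Let $M=\Gamma\bs G$ and $i\in I$, and let $a\colon M\times S\to S_i$ be admissible. We use the maps $\phi_x$, $Q$, $\tilde\phi_x$ and $b$ of Section \ref{line}, which were constructed without $(\dagger_i)$. The maps $\phi_x$ need not be differentiable now, but their averages are.

\begin{lem}
The map $Q\colon M\to S_i$ is $C^\infty$.
\end{lem}

\begin{proof}
Put $w(x)=\phi_x(0)$. Take $H\in\mf{a}_i$ such that $h=e^H$ acts on $\R$ as multiplication by $R>1$, and write $a(x,h^{-1})$ as $\tau\mapsto\beta(x)+B(x)\tau$. By \eqref{phi},
\[
w(x)=\beta(x)+B(x)w(xh^{-1}),\qquad B(x)=\frac{\phi_x(1/R)-\phi_x(0)}{\phi_{xh^{-1}}(1)-\phi_{xh^{-1}}(0)}.
\]
By compactness, the denominator is bounded below independently of $x$ and $R$, and the numerator tends to $0$ uniformly as $R\to\infty$. Fix $R$ with $B\leq1/2$. By Lemma \ref{contraction} with $L=G$, the function $w$ is smooth along the subalgebra $\mf{r}=\mf{l}_{\leq0}(H)$, and $\mf{g}=\mf{n}_i\oplus\mf{r}$. Hence $w(ze^Y)$ is $C^\infty$ in $Y\in\mf{r}$, with derivatives continuous in $(z,Y)$.

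Let $n_\tau\in N_i$ be the translation by $\tau$. By \eqref{phi}, $\phi_x(\tau)$ is the image of $w(xn_\tau)$ under the affine map $a(x,n_\tau)$. So each of $U(\phi_x)$ and $V(\phi_x)$ is the sum of a $C^\infty$ function and an integral
\[
u(x)=\int\kappa(x,\tau)\,w(xn_\tau)\,d\tau,
\]
where $\kappa$ is $C^\infty$ with compact support in $M\times\R$.

Fix $x_0\in M$. For $g\in G$ near $1$ and $\tau$ in a bounded interval, we can write
\[
n_{-\tau}\,g\,n_\tau=n_{\sigma(g,\tau)}\,e^{Y(g,\tau)},\qquad Y(g,\tau)\in\mf{r},
\]
where $\sigma$ and $Y$ are $C^\infty$ and vanish for $g=1$. For $g$ near $1$ the substitution $\tau'=\tau+\sigma(g,\tau)$ is a $C^\infty$ change of variable, and it gives
\[
u(x_0g)=\int\kappa'(g,\tau')\,w\bigl(x_0n_{\tau'}e^{Y'(g,\tau')}\bigr)\,d\tau'.
\]
Here $\kappa'$ and $Y'$ are $C^\infty$, $Y'$ takes values in $\mf{r}$, and $\kappa'$ vanishes for $\tau'$ outside a fixed compact interval. We may now differentiate under the integral sign in $g$ any number of times.
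\end{proof}

Hence $b$ is a $C^\infty$ cocycle equivalent to $a$. The map $x\mapsto\tilde\phi_x$ is continuous and $\hat{S}_i$-invariant. By Lemma \ref{mautner} it is constant on the fibers of $\pi_i$. So \eqref{normalized} shows that $b=\pi_i^*b_i$ for a cocycle $b_i\colon M_i\times S_i\to S_i$, which is $C^\infty$ because $\pi_i$ is a submersion.

By Section \ref{cocycles}, it remains to check that $s\mapsto E(\tilde\phi_x\circ s)$ has invertible derivative at $1\in S_i$. Write $s(\tau)=t+y\tau$ and put
\[
m_j=\int\tau^j\psi(\tau)\,d\tilde\phi_x(\tau)\qquad(j=0,1,2).
\]
Changing variables and integrating by parts, we find that the Jacobian matrix of $(t,y)\mapsto\bigl(U(\tilde\phi_x\circ s),V(\tilde\phi_x\circ s)\bigr)$ at $(0,1)$ is
\[
\begin{pmatrix}
m_0&m_1\\
m_1&m_2
\end{pmatrix}.
\]
Since $\tilde\phi_x$ is an increasing homeomorphism, $\psi\,d\tilde\phi_x$ is a nonzero positive measure without atoms. The Cauchy--Schwarz inequality gives $m_0m_2-m_1^2>0$. Therefore $b_i=a_{\rho_i}$ for some $\rho_i\in\mca{A}(\mca{F}_i,S_i)$, and Proposition \ref{C} is proved.

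\end{document}
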